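\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\SubE}{\mathsf{SubE}}
\newcommand{\TotRegret}{\mathsf{TotRegret}}
\newcommand{\indc}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\hat}{\widehat}

\title{Poisson moment estimation in the empirical Bayes setting:\\ a short proof of the optimal regret}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kang, Polyanskiy and Teh determined the minimax total regret of estimating $\theta^k$ in the Poisson empirical Bayes model. It is $\Theta((\frac{\log n}{\log\log n})^{k+1})$ for bounded priors and $\Theta((\log n)^{2k+1})$ for subexponential priors, and the Robbins, minimum distance and monotone ERM estimators all attain it. We give an elementary, self-contained proof of the whole theorem. For the lower bound, Lagrange interpolation yields priors that let us move the probabilities of the mixture one at a time. One construction serves both classes, and no integral operators or special functions are needed. For the upper bound, one second-moment identity handles both the Robbins and the ERM estimator, without Rademacher complexities.
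\end{abstract}

\tableofcontents

\section{Introduction}

In the Poisson empirical Bayes problem of Robbins \cite{Rob56}, parameters $\theta_1,\dots,\theta_n$ are drawn independently from an unknown prior $\pi$, and one sees independent counts $X_i\sim\mathrm{Poi}(\theta_i)$. An estimator of $(\theta_1^k,\dots,\theta_n^k)$ is judged by its total regret, the squared error it incurs beyond that of an oracle who knows $\pi$. The main theorem of Kang, Polyanskiy and Teh \cite[Theorem 1]{KPT26} gives the minimax order of this regret for every integer $k\ge1$:
\begin{itemize}
\item $(\log n/\log\log n)^{k+1}$ over priors on a bounded interval;
\item $(\log n)^{2k+1}$ over subexponential priors.
\end{itemize}
It also states that three standard methods attain these rates. The lower bound there extends the spectral argument of Polyanskiy and Wu \cite{PW21} for $k=1$, and the upper bounds extend three separate analyses \cite{PW21,JPW24,JPTW23}.

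We prove the theorem directly from the form of the oracle's rule. If $f$ is the probability mass function of $X_i$, this rule is
\[
t(x)=(x+1)_k\,\frac{f(x+k)}{f(x)},\qquad (x+1)_k=(x+1)\cdots(x+k).
\]
A sample of size $n$ cannot reliably detect a change of $\sqrt{f(x+k)/n}$ in the single probability $f(x+k)$. Such a change moves $t(x)$, and the roughly $nf(x)$ observations equal to $x$ then pay a total of
\[
nf(x)\cdot\frac{(x+1)_k^2}{f(x)^2}\cdot\frac{f(x+k)}{n}=(x+1)_k\,t(x).
\]
Summing over $x\lesssim\log n/\log\log n$ with $t(x)\asymp1$ gives the first rate. Summing over $x\lesssim\log n$ with $t(x)\asymp(\log n)^k$ gives the second.

The obstacle is that $f$ must remain a Poisson mixture, so its values cannot all be chosen freely. However, they need only be controlled on the range $x\le M$ that the sample can reach. This amounts to prescribing $M$ moments, which Lagrange interpolation does at the cost of a factor $e^{3M}$. We arrange for $M$ to be a small multiple of $\log n$. The factor is then a small power of $n$, which is harmless for perturbations of size $n^{-1/2}$.

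\medskip\noindent\textbf{Contributions.} The theorem is that of \cite{KPT26}. Its proof is simplified in three ways.
\begin{enumerate}
\item \emph{Lower bound.} Two short lemmas, on priors with $O(\log n)$ atoms, cover both classes and every $k$. They replace the linearization of the Bayes rule, the operator recursions, the Laguerre polynomial estimates and the truncation of Gamma priors.
\item \emph{Robbins and ERM estimators.} The loss of each is bounded deterministically through the same statistic, whose mean follows from exchangeability. No symmetrization or offset Rademacher complexity is used.
\item \emph{Tails.} One cutoff on the observations serves all three estimators and both classes. The prior is never truncated.
\end{enumerate}
The separate theorems of \cite{KPT26} on normal means and on smooth functionals are not treated here.

\medskip\noindent\textbf{Paper organization.} Section~\ref{sec:main} defines the estimators, states the theorem and discusses earlier work. Section~\ref{sec:prelim} contains the reductions shared by the upper bounds. Section~\ref{sec:lower} proves the lower bound and does not depend on Section~\ref{sec:prelim}. Section~\ref{sec:upper} proves the upper bounds.

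\section{Main results}\label{sec:main}

\subsection{Empirical Bayes task}

Fix an integer $k\ge1$. Let $(\theta,X)$ be a generic copy of $(\theta_i,X_i)$, and let $t_\pi(x)=\E_\pi[\theta^k\mid X=x]$ be the Bayes rule. For the point mass $\pi=\delta_0$ we set $t_\pi\equiv0$.

\begin{definition}[Total regret]
For an estimator $\hat T=(\hat T_1,\dots,\hat T_n)$ based on $X_1,\dots,X_n$, put
\[
\TotRegret_{\pi,k,n}(\hat T)=\sum_{i=1}^n\E_\pi(\hat T_i-\theta_i^k)^2-n\,\E_\pi(t_\pi(X)-\theta^k)^2 .
\]
For a class $\calG$ of priors, put $\TotRegret_{k,n}(\calG)=\inf_{\hat T}\sup_{\pi\in\calG}\TotRegret_{\pi,k,n}(\hat T)$.
\end{definition}

Since $\E_\pi[\theta_i^k\mid X_1,\dots,X_n]=t_\pi(X_i)$, we have
\begin{equation}\label{eq:regret}
\TotRegret_{\pi,k,n}(\hat T)=\sum_{i=1}^n\E_\pi\bigl(\hat T_i-t_\pi(X_i)\bigr)^2 .
\end{equation}
Two classes are considered. For $h>0$, $\calP([0,h])$ consists of all priors on $[0,h]$. For $s>0$, $\SubE(s)$ consists of the priors on $[0,\infty)$ with $\pi([z,\infty))\le2e^{-z/s}$ for all $z>0$. When working with $\SubE(s)$ we set $h=\infty$, so that upper constraints involving $h$ are void.

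\subsection{Poisson model}

\subsubsection{Tweedie's formula}
The law of $X$ is $f_\pi(x)=\int e^{-\theta}\frac{\theta^x}{x!}\,d\pi(\theta)$, which is positive on $\Z_+$ unless $\pi=\delta_0$. Bayes' rule gives the classical identity
\begin{equation}\label{eq:tweedie}
f_\pi(x)\,t_\pi(x)=\int e^{-\theta}\frac{\theta^{x+k}}{x!}\,d\pi(\theta)=(x+1)_k\,f_\pi(x+k),\qquad x\in\Z_+ .
\end{equation}

\subsubsection{Estimators}\label{sec:estimators}
Let $N(x)=\sum_{i=1}^n\indc{X_i=x}$, $p_n(x)=N(x)/n$ and $X_{\max}=\max_{1\le i\le n}X_i$. Each method fits a rule $\hat t:\Z_+\to[0,\infty)$ and returns $\hat T_i=\hat t(X_i)$. As in \cite{KPT26}, the last two make use of $h$ when it is finite.

\paragraph{Modified Robbins estimator.} Here $\hat t(x)=(x+1)_kN(x+k)/\max\{N(x),1\}$.

\paragraph{Minimum distance method.} Here $\hat t=t_{\hat\pi}$, where $\hat\pi$ minimizes $d(p_n\|f_{\hat\pi})$ over priors on $[0,h]$. From \cite[Assumptions 1, 2]{JPW24} we need only the following.
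\begin{itemize}
\item[(A1)] $d(p\|q)=\varphi(p)+\sum_x\ell(p(x),q(x))$, where $\ell(0,\cdot)=0$ and $\ell(a,\cdot)$ is strictly decreasing for $a>0$.
\item[(A2)] $\kappa_1H^2(p,q)\le d(p\|q)\le\kappa_2\chi^2(p\|q)$ for some constants $\kappa_1,\kappa_2>0$.
\end{itemize}
We use $H^2(p,q)=\sum(\sqrt p-\sqrt q)^2$ and $\chi^2(p\|q)=\sum(p-q)^2/q$. The Kullback--Leibler divergence qualifies, and it gives the nonparametric maximum likelihood estimator.

\paragraph{ERM on monotone functions.} The empirical risk minimizer $\hat t$ minimizes
\[
\hat R(g)=\sum_{x\ge0}\Bigl[N(x)g(x)^2-2(x+1)_kN(x+k)g(x)\Bigr]
\]
over nondecreasing $g:\Z_+\to[0,h^k]$. Values beyond $X_{\max}$ do not enter $\hat R$, and one takes $\hat t(x)=\hat t(X_{\max})$ there.

\subsection{Regret bound}

\begin{theorem}[{\cite[Theorem 1]{KPT26}}]\label{thm:main}
Let $k\ge1$, and let either
\[
\calG=\calP([0,h]),\quad r_n=\Bigl(\frac{\log n}{\log\log n}\Bigr)^{k+1},
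\qquad\text{or}\qquad
\calG=\SubE(s),\quad r_n=(\log n)^{2k+1}.
\]
There are constants $c,C>0$, depending only on $k$ and on $h$ or $s$, such that
\[
c\,r_n\le\TotRegret_{k,n}(\calG)\le C\,r_n\qquad\text{for all }n\ge3 .
\]
Each estimator of Section~\ref{sec:estimators} has total regret at most $Cr_n$ for every $\pi\in\calG$. (For the minimum distance method, $C$ also depends on $\kappa_2/\kappa_1$.) The minimum distance and ERM rules satisfy in addition
\begin{equation}\label{eq:fresh}
n\,\E_\pi\bigl(\hat t(X_0)-t_\pi(X_0)\bigr)^2\le C\,r_n ,
\end{equation}
where $X_0\sim f_\pi$ is independent of the sample.
\end{theorem}

The analysis of these two rules in \cite{KPT26} goes through the individual regret, and so concerns their leave-one-out versions, in which the rule applied to $X_i$ is fitted on the other observations. By \eqref{eq:regret}, the bound \eqref{eq:fresh} at sample size $n-1$ covers these versions too.

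\subsection{Related work}

\textbf{Lower bounds.} The closest earlier arguments are those of \cite{PW21} for $k=1$ and \cite{KPT26} for general $k$. Both perturb a Gamma prior along Laguerre functions, chosen to be orthogonal for an integral operator attached to the posterior. We keep from \cite{PW21} the use of Assouad's hypercube method \cite{Ass83}, and we change the hypercube. Controlling Poisson mixtures through logarithmically many moments of the prior is a familiar device in functional estimation; see for instance \cite{WY16}. An atom at zero that absorbs the leftover mass appears there, and also in the lower bounds for heavy-tailed priors in \cite{SW22}. The coefficient estimate in Lemma~\ref{lmm:interp} is Gautschi's bound for inverse Vandermonde matrices \cite{Gau62}.

\medskip\noindent\textbf{Upper bounds.} For $k=1$, the Robbins estimator was analyzed in \cite{BGR13,PW21}, minimum distance estimators in \cite{JPW24}, and the monotone ERM in \cite{JPTW23}. The facts in Lemma~\ref{lmm:basic} are known from these papers and \cite{KPT26}. Section~\ref{sec:mindist} follows the plan of \cite{JPW24}, which passes from $\chi^2$ to Hellinger distance to regret; only the execution is shorter. The exchangeability step in Lemma~\ref{lmm:U} is the usual one for add-one estimators, and Section~\ref{sec:erm} starts from the standard basic inequality of least squares. All of these ingredients are proved below.

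\subsection{Notation}
Logarithms are natural, and $z_+=\max\{z,0\}$. The symbols $\lesssim$, $\gtrsim$ and $O(\cdot)$ hide constants with the dependence allowed in Theorem~\ref{thm:main}. In Sections~\ref{sec:prelim} and~\ref{sec:upper} we fix $n\ge3$ and $\pi\in\calG$, and write $f=f_\pi$, $t=t_\pi$ and $\Delta=\hat t-t$. There we assume $\pi\neq\delta_0$, since under $\delta_0$ all three rules vanish and have no regret.

\section{Preliminaries}\label{sec:prelim}

\subsection{Properties of the Poisson model}

\begin{lemma}\label{lmm:basic}
The Bayes rule $t$ is nondecreasing. The minimum distance and ERM rules satisfy $\hat t\le\min\{h,X_{\max}\}^k$ on all of $\Z_+$.
\end{lemma}

\begin{proof}
The posterior given $x+1$ is the posterior given $x$, reweighted by $\theta$. Hence $t(x+1)-t(x)=\mathrm{Cov}(\theta^k,\theta\mid X=x)/\E[\theta\mid X=x]\ge0$.

Both rules are at most $h^k$ by definition. For $x\le X_{\max}$, the function $e^{-\theta}\theta^x$ is strictly decreasing on $[X_{\max},\infty)$. If $\hat\pi$ had mass above $X_{\max}$, moving it to $X_{\max}$ would increase $f_{\hat\pi}(x)$ at every observed $x$. By (A1) this would reduce $d(p_n\|f_{\hat\pi})$, which is finite by (A2). So $\hat\pi$ lives on $[0,X_{\max}]$.

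For the ERM, let $b=X_{\max}^k$ and $v=(\hat t-b)_+$, so that $\hat t-v=\min\{\hat t,b\}$ is feasible. Whenever $N(x+k)>0$ we have $(x+1)_kv(x)\le b\,v(x+k)$. Therefore
\[
0\ge\hat R(\hat t)-\hat R(\hat t-v)=\sum_x\Bigl[N(x)\bigl(v(x)^2+2bv(x)\bigr)-2(x+1)_kN(x+k)v(x)\Bigr]\ge\sum_xN(x)v(x)^2,
\]
and $v(X_{\max})=0$.
\end{proof}

Let $K$ be the least nonnegative integer with $\PP(X>K)\le n^{-7}$, and put
\[
B=\max\bigl\{t(K),\ \min\{h,K\}^k\bigr\},\qquad Q=B\bigl(B+(K+k)^k\bigr).
\]
Each value $x\le K$ will cost $O(Q)$ in regret. The next lemma shows that the total has the right order.

\begin{lemma}\label{lmm:cutoff}
$(K+1)\,Q\lesssim r_n$.
\end{lemma}

\begin{proof}
Since $\PP(X\ge K)>n^{-7}$, every nondecreasing $g\ge0$ on $\Z_+$ satisfies $g(K)\le n^7\,\E g(X)$. Apply this to $g(x)=x(x-1)\cdots(x-q+1)$, for which $\E g(X)=\E\theta^q$, and to $g=t^q$, for which $\E g(X)\le\E\theta^{kq}$ by Jensen's inequality. We get
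\[
K(K-1)\cdots(K-q+1)\le n^7\,\E\theta^q,\qquad t(K)^q\le n^7\,\E\theta^{kq}.
\]
For $\calP([0,h])$ take $q=K$. Then $K!\le n^7h^K$, so $K\lesssim\log n/\log\log n$; also $B\le h^k$. For $\SubE(s)$, integrating the tail bound gives $\E\theta^j\le2\,j!\,s^j\le2(js)^j$. Taking $q=\lceil\log n\rceil$ yields $K\le q+2e^7qs$ and $t(K)\le2e^7(kqs)^k$. Thus $K\lesssim\log n$ and $B\lesssim(\log n)^k$.
\end{proof}

\subsection{Truncation, total regret and individual regret}

Let $\calE=\{X_{\max}\le K\}$, and define
\[
L=\mathbf 1_{\calE}\sum_{x\le K}N(x)\Delta(x)^2,\qquad
L'=\mathbf 1_{\calE}\sum_{x\le K}nf(x)\Delta(x)^2,\qquad
V=\mathbf 1_{\calE}\,n\chi^2(p_n\|f).
\]
Because $\mathrm{Var}\,N(x)\le nf(x)$,
\begin{equation}\label{eq:V}
\E V\le\sum_{x\le K}\frac{\mathrm{Var}\,N(x)}{nf(x)}+n\,\PP(X>K)\le K+2 .
\end{equation}
For the minimum distance and ERM rules, Lemma~\ref{lmm:basic} gives
\begin{equation}\label{eq:B}
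t(x),\ \hat t(x)\in[0,B]\qquad\text{for all }x\le K,\text{ on the event }\calE .
\end{equation}

\begin{lemma}\label{lmm:reduce}
The upper bounds of Theorem~\ref{thm:main} hold for the Robbins rule if $\E L\lesssim(K+1)Q$. They hold for the minimum distance or ERM rule if either $\E L\lesssim(K+1)Q$ or $\E L'\lesssim(K+1)Q$.
\end{lemma}

\begin{proof}
All three rules satisfy $0\le\hat t\le\sum_{j=1}^nX_j^k$. The moments $\E X^{4k}$ and $\E t(X)^4\le\E\theta^{4k}$ are bounded over $\calG$, so $\E\Delta(X_i)^4\lesssim n^4$ for $0\le i\le n$. The event that one of $X_0,\dots,X_n$ exceeds $K$ has probability at most $2n^{-6}$. By Cauchy--Schwarz it contributes $O(1/n)$ to each $\E\Delta(X_i)^2$. Hence
\[
\TotRegret_{\pi,k,n}(\hat T)\le\E L+O(1),\qquad n\,\E\Delta(X_0)^2\le\E L'+O(1).
\]
Under \eqref{eq:B}, the triangle inequality in $\ell^2$ and $H^2\le\chi^2$ give
\[
\bigl(\sqrt L-\sqrt{L'}\bigr)^2\le\mathbf 1_{\calE}\,B^2\sum_{x\le K}\bigl(\sqrt{N(x)}-\sqrt{nf(x)}\bigr)^2\le B^2V .
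\]
By \eqref{eq:V}, $B^2\,\E V\le2(K+1)Q$. So if one of $\E L$, $\E L'$ is $O((K+1)Q)$, then both are. Now apply Lemma~\ref{lmm:cutoff} and $r_n\ge1$.
\end{proof}

\section{Proofs for lower bound}\label{sec:lower}

\subsection{General lower bound setup}

The first lemma makes the computation in the introduction rigorous. We write $f_u,t_u,\E_u$ for $f_{\pi_u},t_{\pi_u},\E_{\pi_u}$, and likewise $f_0,t_0$ for a base prior $\pi_0$.

\begin{lemma}\label{lmm:cube}
Let $n\ge13$ and $k<m\le M$. Suppose that the priors $\pi_0$ and $\pi_u$, $u\in\{\pm1\}^m$, satisfy:
\begin{itemize}
\item[(i)] $f_u(x)=f_0(x)+u_x\sqrt{f_0(x)/n}$ for $1\le x\le m$, and $f_u(x)=f_0(x)$ for $m<x\le M$;
\item[(ii)] $f_0(x)>1/n$ for $1\le x\le m$;
\item[(iii)] $f_u(0)\ge1/2$ and $\sum_{x>M}f_u(x)\le1/n$.
\end{itemize}
Then every estimator $\hat T$ satisfies
\[
\max_u\TotRegret_{\pi_u,k,n}(\hat T)\ge\frac{e^{-26}}2\sum_{x=1}^{m-k}(x+1)_k\,t_0(x).
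\]
\end{lemma}

\begin{proof}
Let $u,u'$ differ only in coordinate $j$. Then $f_u$ and $f_{u'}$ can differ only at $j$, beyond $M$, and at $0$. Both sum to one, so $|f_u(0)-f_{u'}(0)|\le2/\sqrt n+1/n\le3/\sqrt n$. Adding these three contributions in order,
\[
H^2(f_u,f_{u'})\le\sum_x\frac{(f_u(x)-f_{u'}(x))^2}{f_u(x)+f_{u'}(x)}\le\frac2n+\frac2n+\frac9n=\frac{13}n .
\]
Hence the laws $P=f_u^{\otimes(n-1)}$ and $P'=f_{u'}^{\otimes(n-1)}$ satisfy $\sum\sqrt{PP'}\ge(1-\frac{13}{2n})^{n-1}\ge e^{-13}$. For any statistic $S$ of $n-1$ observations and any reals $b,b'$, Cauchy--Schwarz gives
\begin{equation}\label{eq:twopoint}
e^{-26}(b-b')^2\le\Bigl(\sum\sqrt{PP'}\,\bigl(|S-b|+|S-b'|\bigr)\Bigr)^2\le2\,\E_u(S-b)^2+2\,\E_{u'}(S-b')^2 .
\end{equation}

Let $S_{i,x}$ be $\hat T_i$ with its $i$-th argument set to $x$. By \eqref{eq:regret},
\[
\TotRegret_{\pi_u,k,n}(\hat T)=\sum_{i=1}^n\sum_{x\ge0}f_u(x)\,\E_u\bigl(S_{i,x}-t_u(x)\bigr)^2 .
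\]
Fix $i$ and $1\le x\le m-k$, and pair each $u$ with the $u'$ obtained by flipping coordinate $x+k$. By (i) and (ii), $0<f_u(x)=f_{u'}(x)\le2f_0(x)$. So the flip changes only the numerator of $t_u(x)=(x+1)_kf_u(x+k)/f_u(x)$. By \eqref{eq:twopoint}, the average of the $(i,x)$ term over the pair is at least
\[
\frac{e^{-26}}4f_u(x)\bigl(t_u(x)-t_{u'}(x)\bigr)^2
=e^{-26}\,\frac{(x+1)_k^2\,f_0(x+k)}{n\,f_u(x)}
\ge\frac{e^{-26}}{2n}(x+1)_k\,t_0(x).
\]
Average over all pairs, and then sum over $i$ and $x$.
\end{proof}

\subsection{Construction of the priors}

Fix an integer $M\ge1$ and reals $a>0$ and $0<w\le\frac1{4(M+1)}$. Put $y_i=1+i/M$ for $0\le i\le M$. Let $\pi_0$ give mass $w$ to each point $ay_i\in[a,2a]$, and the remaining mass to $0$. Near this prior, the probabilities of $1,\dots,M$ can be varied independently.

\begin{lemma}\label{lmm:interp}
Let $\eta_1,\dots,\eta_M$ be reals with $|\eta_x|\le we^{-3M-2a}a^x/x!$. Then there is a prior $\pi$ on $\{0,ay_0,\dots,ay_M\}$, with mass at most $2w$ at each $ay_i$, such that
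\[
f_\pi(x)=f_0(x)+\eta_x\qquad\text{for }1\le x\le M .
\]
\end{lemma}

\begin{proof}
Write the Lagrange polynomials of the nodes $y_i$ as
\[
\Lambda_i(y)=\prod_{l\ne i}\frac{y-y_l}{y_i-y_l}=\sum_{j=0}^Mc_{ij}y^j .
\]
For $0\le x\le M$ we have $y^x=\sum_iy_i^x\Lambda_i(y)$, that is, $\sum_ic_{ij}y_i^x=\indc{j=x}$. Expanding the product gives
\[
\sum_j|c_{ij}|\le\prod_{l\ne i}\frac{1+y_l}{|y_i-y_l|}\le\frac{(3M)^M}{i!\,(M-i)!}=\frac{(3M)^M}{M!}\binom Mi\le(6e)^M\le e^{3M}.
\]
Add to the atom of $\pi_0$ at $ay_i$ the signed mass
\[
\nu_i=e^{ay_i}\sum_{j=1}^Mc_{ij}\,\frac{j!}{a^j}\,\eta_j ,
\]
and subtract $\sum_i\nu_i$ from the atom at $0$. The hypothesis gives $|\nu_i|\le w$, so the result is a prior $\pi$ of the required form. The atom at $0$ does not affect $f_\pi(x)$ for $x\ge1$. Hence, for $1\le x\le M$,
\[
f_\pi(x)-f_0(x)=\sum_i\nu_i\,e^{-ay_i}\frac{(ay_i)^x}{x!}=\frac{a^x}{x!}\sum_{j=1}^M\frac{j!}{a^j}\,\eta_j\sum_ic_{ij}y_i^x=\eta_x .\qedhere
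\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (lower bound)]
First let $n$ be large in terms of $k$ and $h$ or $s$. Take $M=\lfloor\frac1{24}\log n\rfloor$, $w=n^{-1/8}$, and
\begin{align*}
a&=h/2, & m&=\Bigl\lfloor\frac{\log n}{5\log\log n}\Bigr\rfloor &&\text{for }\calP([0,h]),\\
a&=\min\{e^{-29},s/20\}\log n, & m&=\lfloor a\rfloor &&\text{for }\SubE(s).
\end{align*}
In both cases $k<m\le M$, $4(M+1)w\le1$, $a\le e^{-29}\log n$, and
\begin{equation}\label{eq:room}
e^{-2a}a^x/x!\ge n^{-1/4}\qquad\text{for }1\le x\le m .
\end{equation}
Indeed, in the first case $x!\le(\log n)^m\le n^{1/5}$ and $e^{-2a}a^x\ge e^{-h}\min\{a,1\}^m=n^{-o(1)}$. In the second case $a^x\ge x!$ and $e^{-2a}\ge n^{-1/4}$.

For $u\in\{\pm1\}^m$, set $\eta_x=u_x\sqrt{f_0(x)/n}$ for $x\le m$ and $\eta_x=0$ otherwise. Since $we^{-3M}\ge n^{-1/4}$, inequality \eqref{eq:room} gives $|\eta_x|\le n^{-1/2}\le we^{-3M-2a}a^x/x!$ for $x\le m$. Lemma~\ref{lmm:interp} therefore provides a prior $\pi_u$ satisfying condition (i) of Lemma~\ref{lmm:cube}. Condition (ii) holds because $f_0(x)\ge we^{-a}a^x/x!\ge n^{-3/8}$. For (iii), $\pi_u$ has mass at least $1/2$ at $0$, and
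\[
\sum_{x>M}f_u(x)\le\E_u\binom X{M+1}=\frac{\E_u\theta^{M+1}}{(M+1)!}\le\Bigl(\frac{2ea}{M+1}\Bigr)^{M+1}\le e^{-24(M+1)}\le\frac1n ,
\]
where we used $M+1\ge\frac1{24}\log n$ and $48<e^4$.

Each $\pi_u$ belongs to $\calG$. In the first case its support lies in $[0,2a]=[0,h]$. In the second case it has no mass above $2a$, and for $0<z\le2a$,
\[
\pi_u([z,\infty))\le2(M+1)n^{-1/8}\le2n^{-1/10}\le2e^{-z/s}.
\]
Under $\pi_0$, an observation $x\ge1$ forces $\theta\ge a$, so $t_0(x)\ge a^k$. Lemma~\ref{lmm:cube} now yields
\[
\TotRegret_{k,n}(\calG)\gtrsim a^k\sum_{x=1}^{m-k}x^k\gtrsim a^km^{k+1}\gtrsim r_n .
\]

For the finitely many remaining $n\ge3$ it suffices that the minimax regret is positive. The class $\calG$ contains $\delta_0$ and $\delta_b$, where $b=h$ or $b=s\log2$. Under each, the all-zero sample has probability at least $e^{-nb}$. On that sample $\hat T_1$ is at distance at least $b^k/2$ from one of $0$ and $b^k$. So the minimax regret is at least $e^{-nb}b^{2k}/4$.
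\end{proof}

\section{Proofs for upper bound}\label{sec:upper}

We verify the condition of Lemma~\ref{lmm:reduce} for each estimator in turn.

\subsection{Modified Robbins method}

Measure how far the counts are from satisfying \eqref{eq:tweedie} by
\[
D(x)=(x+1)_kN(x+k)-t(x)N(x),\qquad U=\sum_{x\le K}\frac{D(x)^2}{N(x)+1}.
\]

\begin{lemma}\label{lmm:U}
$\E U\le4(K+1)Q$.
\end{lemma}

\begin{proof}
Fix $x\le K$. We have $D(x)=\sum_{i=1}^n\xi_i$ with $\xi_i=(x+1)_k\indc{X_i=x+k}-t(x)\indc{X_i=x}$. By \eqref{eq:tweedie} and $t(x)\le B$,
\[
\E\xi_i=0,\qquad\E\xi_i^2=f(x)\,t(x)\bigl((x+1)_k+t(x)\bigr)\le f(x)\,Q .
\]
Let $N^*$ and $D^*$ be the values of $N(x)$ and $D(x)$ for the enlarged sample $X_0,X_1,\dots,X_n$. When $X_0=x$ we have $N(x)+1=N^*$ and $D(x)=D^*+t(x)$. Therefore, reading $0/0$ as $0$,
\begin{align*}
f(x)\,\E\frac{D(x)^2}{N(x)+1}
&=\E\Bigl[\frac{\indc{X_0=x}}{N^*}\bigl(D^*+t(x)\bigr)^2\Bigr]
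\overset{\rm(a)}{=}\frac{\E\bigl[\indc{N^*>0}(D^*+t(x))^2\bigr]}{n+1}\\
&\le\frac{2\,\E(D^*)^2+2\,t(x)^2\,\E N^*}{n+1}
=2\,\E\xi_1^2+2\,t(x)^2f(x)\le4f(x)\,Q .
\end{align*}
In (a) we used that $N^*$ and $D^*$ are symmetric in $X_0,\dots,X_n$, so that $\indc{X_0=x}$ may be replaced by its average $N^*/(n+1)$. Divide by $f(x)$ and sum over $x\le K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (Robbins estimator)]
When $N(x)\ge1$ we have $\Delta(x)=D(x)/N(x)$, and so $N(x)\Delta(x)^2\le2D(x)^2/(N(x)+1)$. Thus $L\le2U$, and Lemmas~\ref{lmm:U} and~\ref{lmm:reduce} apply.
\end{proof}

\subsection{Minimum distance method}\label{sec:mindist}

\begin{proof}[Proof of Theorem~\ref{thm:main} (minimum distance estimator)]
Write $\hat f=f_{\hat\pi}$ and $\epsilon(x)=\sqrt{\hat f(x)}-\sqrt{f(x)}$. The true prior is feasible, so (A2) gives
\[
\kappa_1H^2(p_n,\hat f)\le d(p_n\|\hat f)\le d(p_n\|f)\le\kappa_2\chi^2(p_n\|f).
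\]
With $H^2\le\chi^2$ and the triangle inequality for $H$, this yields $n\sum_x\epsilon(x)^2\le2(1+\kappa_2/\kappa_1)V$ on $\calE$. Next, take square roots in \eqref{eq:tweedie} for both $\hat\pi$ and $\pi$, and subtract:
\[
\sqrt{f(x)}\,\Bigl(\sqrt{\hat t(x)}-\sqrt{t(x)}\Bigr)=\sqrt{(x+1)_k}\;\epsilon(x+k)-\sqrt{\hat t(x)}\;\epsilon(x).
\]
Multiply by $\sqrt{\hat t(x)}+\sqrt{t(x)}$ and square. On $\calE$ and for $x\le K$, the bound \eqref{eq:B} gives
\[
f(x)\Delta(x)^2\le8B\bigl((K+k)^k\epsilon(x+k)^2+B\,\epsilon(x)^2\bigr).
\]
Summing over $x\le K$ gives $L'\le16(1+\kappa_2/\kappa_1)\,QV$. By \eqref{eq:V}, Lemma~\ref{lmm:reduce} applies.
\end{proof}

\subsection{ERM method}\label{sec:erm}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ERM estimator)]
The Bayes rule is at most $h^k$ and is nondecreasing by Lemma~\ref{lmm:basic}, so it is feasible. Hence
\begin{equation}\label{eq:basicineq}
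0\ge\hat R(\hat t)-\hat R(t)=\sum_xN(x)\Delta(x)^2-2\sum_xD(x)\Delta(x).
\end{equation}
On $\calE$ only $x\le K$ contribute, and $|\Delta(x)|\le B$ there by \eqref{eq:B}. Therefore, on $\calE$,
\[
L\le2\sum_{x\le K}D(x)\Delta(x)\le\sum_{x\le K}\Bigl[\frac{2D(x)^2}{N(x)+1}+\frac{N(x)+1}2\,\Delta(x)^2\Bigr]\le2U+\frac L2+\frac{(K+1)B^2}2 .
\]
So $L\le4U+(K+1)B^2$, and $\E L\le17(K+1)Q$ by Lemma~\ref{lmm:U}. Lemma~\ref{lmm:reduce} completes the proof.
\end{proof}

\begin{remark}[The ERM need not know $h$]
The total regret bound over $\calP([0,h])$ also holds for the ERM computed without the constraint $g\le h^k$. That rule still satisfies $\hat t\le X_{\max}^k$ and \eqref{eq:basicineq}, so its total regret is still at most $\E L+O(1)$. Work on $\calE$. If $N(x)\ge1$, then
\[
2D(x)\Delta(x)\le\frac{8D(x)^2}{N(x)+1}+\frac14N(x)\Delta(x)^2 .
\]
If $N(x)=0$ and $D(x)\neq0$, then $D(x)>0$ and $N(x+k)\ge1$. Monotonicity gives $\Delta(x)\le\hat t(x+k)\le\Delta(x+k)+B$, so
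\[
2D(x)\Delta(x)\le8D(x)^2+\frac14N(x+k)\Delta(x+k)^2+\frac14B^2 .
\]
Inserting both bounds in \eqref{eq:basicineq} gives $L\le16U+\frac12(K+1)B^2$, and hence $\E L\lesssim r_n$. For $k=1$, the individual regret of this unconstrained rule was bounded in \cite{JPTW23}.
\end{remark}

\end{document}
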